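\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\heading}[1]{\smallskip\noindent{\bf #1}}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\sA}{\mathcal A}
\newcommand{\sC}{\mathcal C}
\newcommand{\sK}{\mathcal K}
\newcommand{\sP}{\mathcal P}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\Conf}{\operatorname{Conf}}

\title{Projective Duality and the Topology\\ of Line Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A configuration of points and lines in the complex projective plane has the same
realization space as its dual. We prove a topological counterpart of this fact.
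If two configurations become homeomorphic when a pencil of lines through their
singular points is added, then so do their duals, provided that no three marked
points lie on an unmarked line. In particular, the fundamental group of the
enlarged arrangement, with its peripheral classes, determines the topology of the
dual. For real configurations, Hironaka's ordered incidence graph does the same.
\end{abstract}

\section{Introduction}

A {\it configuration} is a pair $\sC=(\sA,\sP)$, where $\sA$ is a finite set of
lines and $\sP$ is a finite set of points in the complex projective plane $\PP^2$.
Its {\it incidence graph} joins $p\in\sP$ to $L\in\sA$ when $p\in L$. We write
$\Sigma$ for the union of $\sP$ and the set of intersection points of $\sA$.
Whenever two configurations are compared, bijections between their lines and
between their points are understood to be given. They are {\it topologically
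equivalent} if a homeomorphism of $\PP^2$ realizes these bijections and preserves
the orientations of the lines.

The {\it dual} $\sC^*$ has a line $p^*$ for each $p\in\sP$ and a point $L^*$ for
each $L\in\sA$. We say that $\sC$ is {\it closed} if every point on three lines of
$\sA$ is in $\sP$ and every line through three points of $\sP$ is in $\sA$. This
condition is self-dual.

Hironaka \cite{Hir} showed that the boundary manifold of a line arrangement is a
graph manifold over the incidence graph, and observed that its pieces over points
and over lines have dual descriptions. For real arrangements she recovered the
homotopy type of the complement from orderings on this graph. The graph alone does
not determine the topology \cite{Ryb}, and duality is a standard tool for
constructing examples \cite{GV}. We ask whether the information that the graph
misses is also self-dual.

Realization spaces are self-dual, and a path in a realization space gives a
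topological equivalence \cite{Ran}. A homeomorphism of $\PP^2$, however, need not
take lines to lines, so it induces no map of dual planes. We show that a
homeomorphism of the duals nevertheless exists as soon as one pencil is taken into
account.

A configuration is {\it fibered} if some $o\in\sP$ lies on at least three lines of
$\sA$ and the lines of $\sA$ through $o$ cover $\Sigma$. The underlying
arrangement is then supersolvable. Two configurations are {\it stably equivalent}
if they are contained in topologically equivalent fibered configurations,
compatibly with the given bijections. Stable equivalence implies topological
equivalence, and for fibered configurations the two notions agree.

\begin{theorem}
Let $\sC_0$ and $\sC_1$ be stably equivalent. Suppose that, for $i=0,1$, every line
through three points of $\sP_i$ belongs to $\sA_i$. Then $\sC_0^*$ and $\sC_1^*$
are stably equivalent. In particular, two closed configurations are stably
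equivalent if and only if their duals are.
\end{theorem}

Some hypothesis on collinear triples is needed, since otherwise the two duals may
have different multiple points.

Stable equivalence can be tested on a single group. Choose a point $o$ that lies on
no line of $\sA$, is not in $\Sigma$, and is not collinear with two points of
$\Sigma$. Add the lines joining $o$ to the points of $\Sigma$ and three further
lines through $o$, and mark all intersection points. We call the result a
{\it completion} of $\sC$. For a fibered configuration, let $c$ be a small positive
loop about $o$ in a general line through $o$. An isomorphism between the
fundamental groups of the complements of two fibered arrangements is
{\it peripheral} if it matches the conjugacy classes of $c$ and of the meridians of
corresponding lines.

\begin{theorem}
Suppose that $(\sA_0,\Sigma_0)$ and $(\sA_1,\Sigma_1)$ have the same incidence
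graph, and choose any completions of $\sC_0$ and $\sC_1$. The following are
equivalent:
\begin{description}
\item{(i)} $\sC_0$ and $\sC_1$ are stably equivalent;
\item{(ii)} the completions are topologically equivalent;
\item{(iii)} there is a peripheral isomorphism between the groups of the
completions;
\item{(iv)} $(\sA_0,\Sigma_0)$ can be deformed to $(\sA_1,\Sigma_1)$ through
configurations of pseudoholomorphic lines, in the sense of Section 3.
\end{description}
\end{theorem}

A {\it free extension} of $\sC$ is obtained by finitely many steps of two kinds:
mark a point, or add a line containing at most two points of the current set
$\Sigma$. Free extensions of $\sC_0$ and $\sC_1$ {\it correspond} if the incidence
graphs of $(\sA,\Sigma)$ agree after every step.

\begin{theorem}
Corresponding free extensions of stably equivalent configurations are stably
equivalent.
\end{theorem}

Now let $\sC$ be real. Choose real affine coordinates in which
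$\Sigma\subset\R^2$ and no line of $\sA$ is vertical or at infinity. As in
\cite{Hir}, the {\it ordered graph} is the incidence graph of $(\sA,\Sigma)$, with
the lines at each point ordered by slope and the points on each line ordered by
$x$-coordinate.

\begin{theorem}
Real configurations with the same ordered graph are stably equivalent. Hence their
corresponding free extensions are topologically equivalent, and under the
hypothesis of Theorem 1 on collinear triples so are their duals.
\end{theorem}

In Theorem 4 the duals need not have the same ordered graph. No path of complex
configurations from $\sC_0$ to $\sC_1$ is assumed.

The main result is Theorem 1, together with the statement about duals in Theorem 4.
The rest adapts known results to labeled configurations, and we include proofs in
the form we need. Artal, Carmona and Cogolludo \cite{ACC} recovered braid monodromy
from the topology of a fibered curve. The passage from braid monodromy to isotopy is
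due to Kulikov and Teicher \cite{KT} and, in the symplectic setting, to Kharlamov and
Kulikov \cite{KK}. Symplectic line arrangements were studied in \cite{RS}. Golla and
Starkston \cite{GS} add pseudoholomorphic lines to symplectic isotopies, which is the
idea behind Theorem 3. For the braid monodromy of real arrangements see
\cite{CS,GTV}. The dual of an almost complex plane goes back to Gromov \cite{Gr} and
was developed by McKay \cite{McK} and Sikorav \cite{Sik}.

These results stop short of a full answer. We do not know whether Theorem 1 holds
for topological equivalence without the pencil. Nor do they decide whether the first
Betti numbers of abelian covers are determined by the incidence graph.

Section 2 passes from homeomorphisms to isotopies. Section 3 makes these isotopies
pseudoholomorphic and proves Theorems 2 and 3. Theorem 1 is proved in Section 4 and
Theorem 4 in Section 5.

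\section{Fibered configurations}

Let $\sC$ be fibered. Choose coordinates so that $o=(0:1:0)$ and the line at
infinity is a line through $o$ that is not in $\sA$. Then $\sA$ consists of vertical
lines $x=x_j$, for $j=1,\dots,k$ with $k\ge3$, and graphs $y=f_i(x)$ of affine
functions, for $i=1,\dots,n$. The graphs meet only over the $x_j$, so their slopes
are distinct. Let $\Pi_j$ be the partition of $\{1,\dots,n\}$ by the values
$f_i(x_j)$.

\heading{Braided arrangements.}
A {\it braided arrangement} of type $(\Pi_1,\dots,\Pi_k)$ consists of distinct points
$x_1,\dots,x_k\in\C$ and a smooth map $f=(f_1,\dots,f_n):\C\to\C^n$ such that
\begin{description}
\item{(a)} for $i\ne l$, we have $f_i(x)=f_l(x)$ exactly when $x=x_j$ for some $j$
and $i,l$ lie in one block of $\Pi_j$;
\item{(b)} the $f_i$ are complex affine near each $x_j$, and outside a compact set
they are complex affine with distinct slopes.
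\end{description}
An {\it isotopy} is a smooth family of braided arrangements of one type, in which the
neighborhoods in (b) have uniform size.

Put $B=\C\setminus\{x_1,\dots,x_k\}$. The map $f$ sends $B$ into the space
$\Conf_n(\C)$ of $n$ distinct ordered points. It therefore induces a {\it monodromy}
$\rho:\pi_1(B)\to P_n$ with values in the pure braid group. Two braided arrangements
$f^0$ and $f^1$ have the {\it same monodromy} if there is a compactly supported
diffeomorphism $\psi$ of $\C$, with $\psi(x_j^0)=x_j^1$, such that $\rho_1\psi_*$ is
conjugate to $\rho_0$.

\begin{lemma}
A topological equivalence of fibered configurations induces a peripheral isomorphism.
\end{lemma}

\heading{Proof.}
Every homeomorphism of $\PP^2$ preserves its orientation. The orientations of the
lines are also preserved, so meridians go to meridians.

The complement of the lines in a small ball about $o$ has fundamental group
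$\Z\times F_{k-1}$, where $F_m$ is free of rank $m$. Inclusions of such balls induce
isomorphisms, so the homeomorphism induces an isomorphism of these local groups.
Since $k\ge3$, the center is generated by $c$, and thus $c$ goes to $c^{\pm1}$. The
sign is positive, because in the abelianization of the local group $c$ is the sum of
the $k$ meridians.
\qed

We use the Dehn--Nielsen--Baer theorem in the following form \cite[Chapter 8]{FM}.
The pure mapping class group of a sphere with at least three punctures maps
isomorphically onto the group of outer automorphisms of its fundamental group that
fix the conjugacy class of a positive loop about each puncture.

\begin{lemma}
Suppose that two fibered configurations have the same type and that there is a
peripheral isomorphism $\Theta$ between their groups. Then they have the same
monodromy.
\end{lemma}

\heading{Proof.}
We may assume $n\ge2$. Let $E$ be the complement of the lines in $\PP^2$. Projection
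from $o$ makes $E$ a fiber bundle over $\overline B=B\cup\{\infty\}$, and there is an
exact sequence
$$
1\to F_n\to\pi_1(E)\to\pi_1(\overline B)\to1 .
$$
The subgroup $F_n$ is normally generated by the meridians of the graphs, so $\Theta$
preserves it. The induced isomorphism of the quotients matches the loops about the
$x_j$. It is therefore realized, up to conjugation, by an orientation-preserving
diffeomorphism $\psi$ of $\PP^1$ with $\psi(x_j^0)=x_j^1$. After an isotopy, $\psi$ is
the identity near $\infty$.

The fiber is a sphere with $n+1$ punctures. The loops about them are the $n$ meridians
and $c$. The monodromy of the bundle fixes each puncture, so the conjugacy class of
each of these loops in $\pi_1(E)$ equals its conjugacy class in $F_n$. Hence
$\Theta|_{F_n}$ is realized by a pure mapping class of the fiber. Since $\Theta$
intertwines the outer actions of the base groups on $F_n$, this mapping class
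conjugates one bundle monodromy to the other.

The pure mapping class group of the fiber is $P_n/\langle\Delta^2\rangle$, where
$\Delta^2$ is the full twist. Thus, for some $\beta\in P_n$ and some homomorphism
$e:\pi_1(B)\to\Z$,
$$
\rho_1\psi_*(\gamma)=\beta\,\rho_0(\gamma)\,\beta^{-1}\,\Delta^{2e(\gamma)} .
$$
Let $\gamma$ be a loop about $x_j$. In both $\rho_0(\gamma)$ and $\rho_1\psi_*(\gamma)$,
the first two strands have linking number $1$ if they lie in one block of $\Pi_j$, and
$0$ otherwise. It follows that $e=0$.
\qed

\begin{lemma}
Braided arrangements with the same type and the same monodromy are isotopic.
\end{lemma}

\heading{Proof.}
Every mapping class of a disk with marked points is induced by a braid. We may
therefore assume that $\psi$ is the end of a compactly supported isotopy $\psi_t$ that
starts at the identity and is a translation near each $x_j^0$. Then
$f^0\circ\psi_t^{-1}$ is an isotopy of braided arrangements. This reduces us to the
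case where $x_j^0=x_j^1$ and $\rho_0$ is conjugate to $\rho_1$. Since $B$ has the
homotopy type of a graph, there is a homotopy $H$ between the two maps
$B\to\Conf_n(\C)$. It remains to put $H$ in the required form near the $x_j$ and near
$\infty$.

Let $\Lambda_j$ be the space of $n$-tuples of affine functions that satisfy (a) near
$x_j$. Suppose that the blocks of $\Pi_j$ have sizes $m_1,\dots,m_r$. Recording the
values at $x_j$ and the slopes gives
$$
\Lambda_j\cong\Conf_r(\C)\times\Conf_{m_1}(\C)\times\dots\times\Conf_{m_r}(\C).
$$
Restriction to a small circle about $x_j$ turns a point of $\Lambda_j$ into a free loop
in $\Conf_n(\C)$. This loop represents the product $T_j$ of the Dehn twists about
disjoint curves enclosing the blocks. As $\Conf_n(\C)$ is aspherical, the corresponding
component of the free loop space has as fundamental group the centralizer $Z(T_j)$.
Restriction induces the cabling homomorphism
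$$
P_r\times P_{m_1}\times\dots\times P_{m_r}\longrightarrow Z(T_j).
$$
This homomorphism is onto. Indeed, a pure braid that commutes with $T_j$ preserves each
of its twisting curves \cite[Chapter 3]{FM}, and so is a product of braids supported
inside and outside these curves. At $\infty$ we use the space
$\Lambda_\infty=\Conf_n(\C)\times\C^n$ of tuples with distinct slopes. There the
corresponding map $P_n\to Z(\Delta^2)=P_n$ is an isomorphism.

Each of these spaces is connected. Consequently the restriction of $H$ to each of the
$k+1$ circles is homotopic, relative to its ends, to the restriction of a path in
$\Lambda_j$ or $\Lambda_\infty$. Choose these paths. Then choose disks about the $x_j$
and $\infty$ so small that (a) holds on them along the paths. By the homotopy extension
property we can change $H$ on the rest of the plane, keeping its ends, so that it agrees
with these paths near the boundaries of the disks. A smooth approximation gives the
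isotopy.
\qed

\section{Deformations}

Let $\omega$ be the Fubini--Study form. An almost complex structure $J$ on $\PP^2$ is
{\it tame} if $\omega(v,Jv)>0$ for all $v\ne0$. A {\it $J$-line} is a $J$-holomorphic
sphere of degree one. We use the following theorem of Gromov \cite[2.4.A]{Gr}; see also
\cite[2.F and 3.A]{Sik}. The smoothness and transversality statements follow from
automatic regularity \cite{HLS}, which holds for every tame $J$.

\begin{proposition}
Let $J_t$, $t\in[0,1]$, be a smooth family of tame structures.
\begin{description}
\item{(i)} The $J_t$-lines are embedded, and any two of them meet transversally in one
point. There is a unique $J_t$-line through two given points, or through a given point
with a given complex tangent direction. It depends smoothly on these data and on $t$.
\item{(ii)} The spaces $W_t$ of $J_t$-lines are closed $4$-manifolds and form a smooth
bundle over $[0,1]$.
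\item{(iii)} For a smooth path $p_t$, the spheres $p_t^*\subset W_t$ of lines through
$p_t$ form a smooth subbundle. If $p\ne q$, then $p^*$ and $q^*$ meet transversally in
$W_t$.
\end{description}
\end{proposition}

A {\it deformation} from $\sC_0$ to $\sC_1$ is a smooth family $(J_t,\sA_t,\sP_t)$ with
these ends and with constant incidence graph. Here $J_t$ is tame, $J_0$ and $J_1$ are the
standard structure, $\sA_t$ consists of distinct $J_t$-lines, and $\sP_t$ consists of
distinct points. We take deformations to be constant near their ends. A deformation is
{\it full} if all intersection points of $\sA_t$ lie in $\sP_t$.

\heading{Adding points.}
The intersection point of two lines of $\sA_t$ moves smoothly. Suppose next that
$r_i\notin\Sigma_i$, for $i=0,1$, are points that either lie on corresponding lines or
both lie on no line. They can be joined by a path $r_t\notin\Sigma_t$ with the same
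incidences. Indeed, the sets to be avoided have real codimension at least two, in the
line or in the plane respectively. So such points can always be added to a deformation.

\heading{Adding lines.}

\begin{lemma}
Suppose there is a deformation from $\sC_0$ to $\sC_1$. For $i=0,1$, let
$\ell_i\notin\sA_i$ be lines that contain corresponding sets of at most two marked points.
Then there is a deformation from $(\sA_0\cup\{\ell_0\},\sP_0)$ to
$(\sA_1\cup\{\ell_1\},\sP_1)$.
\end{lemma}

\heading{Proof.}
After temporarily marking general points of $\ell_i$, we may assume that $\ell_i$ contains
exactly two marked points $p_i$ and $q_i$. Let $\ell_t$ be the $J_t$-line through $p_t$
and $q_t$. It is not in $\sA_t$, but it may pass through other marked points. We move it
off these points and then correct $J_t$.

About each other marked point $r_t$ choose a smooth family of small closed coordinate
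balls. We take the balls to be disjoint, to miss $p_t$ and $q_t$, and to meet only those
lines of $\sA_t$ that pass through their centers. Let $\varphi_t$ be a family of
diffeomorphisms, supported in the interiors of the balls, that is a small translation near
each center. Cut it off to be the identity near $t=0,1$, where $\ell_t$ already misses the
centers. The union of the $\ell_t$ is three-dimensional, while the translations form a
four-dimensional space. So for almost all sufficiently small translations, the sphere
$\ell'_t=\varphi_t(\ell_t)$ misses every $r_t$ for all $t$. We may take $\varphi_t$ as
$C^1$-close to the identity as we wish.

Near each point of $[0,1]\times\PP^2$ there is a family of almost complex structures,
uniformly close to $J_t$, for which $\ell'_t$ and the lines of $\sA_t$ are holomorphic.
Away from $\ell'_t$, or outside the support of $\varphi_t$, take $J_t$. At a point of
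$\ell'_t$ on no other line, take $(\varphi_t)_*J_t$.

The remaining points lie inside a ball, on $\ell'_t$ and on exactly one line $L_t$. Before
choosing $\varphi_t$, fix coordinates along the path $L_t\cap\ell_t$ in which
$L_t=\{w=0\}$ and $\ell_t=\{z=0\}$. Then $\ell'_t$ is a $C^1$-small graph $z=g_t(w)$. Take
the image of $J_t$ under
$$
(z,w)\mapsto(z+g_t(w),w).
$$

Combine these local structures by a partition of unity into an endomorphism $A_t$ of the
tangent bundle. It is close to $J_t$ and preserves the tangent planes of all the curves.
The same is true of
$$
J'_t=A_t(-A_t^2)^{-1/2},
$$
where the square root is given by its power series. Thus $J'_t$ is a tame almost complex
structure, and $\ell'_t$ and the lines of $\sA_t$ are $J'_t$-lines. Near $t=0,1$ all the
local choices equal $J_t$, so $J'_t$ is standard there.
\qed

If the original deformation is full, the new line meets the old lines only at old marked
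points and at distinct double points. Marking these double points gives a full deformation
again.

\heading{Topological triviality.}

\begin{lemma}
Let $W\to[0,1]$ be a smooth bundle of closed $4$-manifolds, with finitely many subbundles
of closed surfaces and finitely many disjoint sections. Suppose that the surfaces meet
pairwise transversally and only along the sections, and that each section is contained in
or disjoint from each subbundle. Then $W$ has a topological trivialization that preserves
every subbundle and every section.
\end{lemma}

\heading{Proof.}
Stratify $W$ by the sections, the subbundles with the sections removed, and the complement.
The closure of each stratum is a smooth submanifold, so the Whitney conditions hold. The
projection is proper and is a submersion on each stratum. Thom's first isotopy lemma
\cite{Mat} applies.
\qed

In particular, the ends of a full deformation are topologically equivalent.

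\begin{proposition}
Let $\sC_0$ and $\sC_1$ be fibered and have the same monodromy. If $(\sA_0,\Sigma_0)$ and
$(\sA_1,\Sigma_1)$ have the same incidence graph, then they are joined by a full
deformation.
\end{proposition}

\heading{Proof.}
Since $\mathrm{PGL}_3(\C)$ is connected, we may put both configurations in the coordinates
of Section 2, and we may replace $y$ by $\epsilon y$. Let $f^t$ be the isotopy of
Lemma 2.3. Consider the lines $x=x_j^t$ and the closures of the graphs
$y=\epsilon f_i^t(x)$. These are embedded spheres of degree one with constant incidences,
and near their intersection points they are complex lines. Outside a fixed compact subset
of the $x$-plane the graphs are complex lines. Over that subset they converge in $C^1$ to
$y=0$ as $\epsilon\to0$, uniformly in $t$. So for small $\epsilon$ all the spheres are
symplectic.

Choose a smooth family of Riemannian metrics for which each tangent plane of each sphere is
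perpendicular to its $\omega$-orthogonal complement. This condition is linear in the metric,
and the Fubini--Study metric satisfies it wherever the sphere is complex. By a partition of
unity we can therefore use the Fubini--Study metric near the intersection points and at
$t=0,1$. The polar decomposition of $\omega$ with respect to these metrics gives tame
structures $J_t$. They preserve the tangent planes and are standard at the ends. Finally,
mark the intersection points, and add the other points of $\Sigma$ as explained above.
\qed

\heading{Proof of Theorem 2.}
Statement (ii) implies (i) by definition, and it implies (iii) by Lemma 2.1. If (i) or (iii)
holds, Lemmas 2.1 and 2.2 show that $\sC_0$ and $\sC_1$ lie in fibered configurations that
satisfy the hypotheses of Proposition 3.4. Forgetting the extra lines and points in the
resulting deformation gives (iv).

Assume (iv). A completion is a free extension, since each line through $o$ contains no other
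point of the current $\Sigma$ than the one, if any, that it is required to contain. By adding
points and using Lemma 3.2, we obtain a full deformation between the completions. Lemma 3.3
gives (ii).
\qed

\heading{Proof of Theorem 3.}
By Theorem 2 there is a full deformation from $(\sA_0,\Sigma_0)$ to $(\sA_1,\Sigma_1)$. Extend
it one step at a time, by adding points and by Lemma 3.2. Then apply Theorem 2 again.
\qed

\section{Dual configurations}

The manifolds $W_0$ and $W_1$ of Proposition 3.1 are both the usual dual plane. The
homeomorphism between the duals will come from a trivialization of the bundle $W$. We need no
almost complex structure on its intermediate fibers.

\heading{Proof of Theorem 1.}
By Theorem 2 there is a deformation from $(\sA_0,\Sigma_0)$ to $(\sA_1,\Sigma_1)$. Forget the
points that are not in $\sP$.

Let $\sK_i$ consist of $\sA_i$ and all lines joining two points of $\sP_i$. By hypothesis, each
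line of $\sK_i\setminus\sA_i$ contains exactly two points of $\sP_i$. These lines correspond to
the pairs of points that are not joined in $\sA_i$, and the pairs are the same for $i=0$ and
$i=1$. Repeated use of Lemma 3.2 gives a deformation
$$
(J_t,\sK_t,\sP_t).
$$
It need not be full: three lines of $\sK_t$ may pass through an unmarked point for some values
of $t$. This will do no harm.

Next choose a smooth section $\ell_t\in W_t$ that avoids $r_t^*$ whenever $r_t$ is a point of
$\sP_t$ or the intersection of two lines of $\sK_t$. We also require $\ell_t\notin\sK_t$. A
general section has these properties, since we are avoiding finitely many subbundles of
codimension at least two. The points
$$
s_{K,t}=\ell_t\cap K_t,\qquad K\in\sK,
$$
are distinct and do not belong to $\sP_t$. Choose three more smooth paths of points on
$\ell_t$, disjoint from these and from each other. Let $\sQ_t$ consist of $\sP_t$ and all the
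points just chosen on $\ell_t$.

We claim that the set of collinear triples in $\sQ_t$ does not depend on $t$. If two points of
a triple lie on $\ell_t$, the triple is collinear exactly when the third point lies on
$\ell_t$. Otherwise two of its points belong to $\sP_t$, and the line through them is some
$K_t\in\sK_t$. But
$$
K_t\cap\sQ_t=(K_t\cap\sP_t)\cup\{s_{K,t}\},
$$
and the labels in this set do not depend on $t$. This proves the claim.

In $W$ consider the subbundles $q_t^*$, for $q_t\in\sQ_t$. Consider also the sections given by
the lines of $\sK_t$ and by the lines joining two points of $\sQ_t$. By the claim and the
formula above, two of these sections are either equal or disjoint, and each section is either
contained in or disjoint from each $q_t^*$. The spheres $q_t^*$ meet transversally and only
along the sections. Lemma 3.3 gives a homeomorphism
$$
h:W_0\to W_1
$$
that matches the spheres and the sections.

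Taking tangent directions at $q_t$ identifies $q_t^*$ with the complex projective line of
$(T_{q_t}\PP^2,J_t)$. This orients $q_t^*$ continuously in $t$, and gives the complex
orientation at both ends. So $h$ is a topological equivalence between two configurations of
ordinary lines in the dual plane. They contain $\sC_0^*$ and $\sC_1^*$.

It remains to see that these configurations are fibered at the points $\ell_i^*$. The lines
through $\ell_i^*$ are the duals of the points of $\sQ_i\cap\ell_i$, and there are at least
three of them. Every line of $\sK_i$, and every line joining two points of $\sQ_i$, contains a
point of $\sQ_i\cap\ell_i$. Dually, the lines through $\ell_i^*$ cover all marked points and
all intersection points. Thus $\sC_0^*$ and $\sC_1^*$ are stably equivalent.

If $\sC_0$ and $\sC_1$ are closed, their duals also satisfy the hypothesis on collinear
triples. The converse then follows from $\sC^{**}=\sC$.
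\qed

\begin{corollary}
Let $\sC_0$ and $\sC_1$ be closed configurations with the same incidence graph.
\begin{description}
\item{(i)} If they are fibered and topologically equivalent, then their duals are
topologically equivalent.
\item{(ii)} If there is a peripheral isomorphism between the groups of their completions, then
their duals are topologically equivalent.
\item{(iii)} If they are not topologically equivalent, then the completions of their duals
have the same incidence graph, are not topologically equivalent, and admit no peripheral
isomorphism.
\end{description}
\end{corollary}

\heading{Proof.}
For a closed configuration, the incidence graph determines that of $(\sA,\Sigma)$ and that of a
completion. The same holds for its dual. Now combine Theorems 1 and 2.
\qed

\section{Real configurations}

\heading{Proof of Theorem 4.}
By Theorem 3 we may forget the marked points that lie on fewer than two lines. A small change of
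coordinates preserves the ordered graph and gives the points of $\Sigma$ distinct
$x$-coordinates. List them as $p_1,\dots,p_s$ from right to left. Complete each configuration by
the vertical lines through these points and three vertical lines further to the right. By
Proposition 3.4 and Lemma 3.3, it is enough to show that the two completions have the same
monodromy.

Far to the right, the lines are ordered by slope. Any two of them meet, so the ordered graph
determines this order. Just to the right of $p_j$, the lines through $p_j$ occupy consecutive
positions, and passing $p_j$ reverses them. Let $\Delta_j$ be the positive half twist on these
positions. For the standard loops in the $x$-plane, which run along the real axis and pass above
the earlier critical values, the monodromy about $p_j$ is
$$
T_j=(\Delta_1\cdots\Delta_{j-1})\,\Delta_j^2\,(\Delta_1\cdots\Delta_{j-1})^{-1};
$$
see \cite{CS}. The three extra vertical lines have trivial monodromy.

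The lists $p_1,\dots,p_s$ for the two configurations are linear extensions of the same partial
order, namely the one generated by the orders along the lines. One list is therefore obtained
from the other by repeatedly exchanging adjacent points $p_j,p_{j+1}$ that lie on no common line
of $\sA$. In such an exchange, $\Delta_j$ and $\Delta_{j+1}$ involve disjoint sets of positions
and so commute. The new list is again a sequence of reversals of consecutive positions, and the
braid attached to each point is unchanged. Moreover $T_j$ and $T_{j+1}$ commute.

The half twist of the $x$-plane that exchanges the two critical values replaces $(T_j,T_{j+1})$
by
$$
(T_{j+1},\,T_{j+1}^{-1}T_jT_{j+1})=(T_{j+1},T_j).
$$
It thus realizes the exchange. Composing these half twists with a motion of the critical values
along the real axis gives the required diffeomorphism $\psi$. The remaining statements follow
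from Theorems 1 and 3.
\qed

\end{document}
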